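\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\pp}{\mathrm P}
\newcommand{\QQ}{\mathrm Q}
\newcommand{\LL}{\mathrm L}
\newcommand{\HH}{\mathrm H}
\newcommand{\Lg}{\mathsf L}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title[Sharp annealed estimates for 2D random matching]{Sharp annealed estimates for the linearization of the quadratic 2D random matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
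We determine how accurately the linearized Monge--Amp\`ere equation describes the optimal matching of two clouds of about $n$ random points on a compact surface. For rough densities and $\alpha$-mixing clouds, we show that the squared Wasserstein distance between any optimal plan and the linearized plan of Clozeau and Mattesini is of order $\log\log(n)/n$, from above and from below. The previous bound was $\sqrt{\log(n)\log\log(n)}/n$. For independent points and smooth densities, we compute the error of the linearized displacement, with its leading constant, for every regularization time $t\ge 1/n$. No choice of $t$ removes the double logarithm. It does disappear when the field generated by each cloud is evaluated at the points of that cloud: the error is then $O(1/n)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The random matching problem and its asymptotics}
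Let $\{X_i\}_{i\le n}$ and $\{Y_j\}_{j\le m}$ be random points with common law $\rho$ on a compact surface $\M$ with distance $\dd$ and area $|\M|$, and set
\[
\mu^n:=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad \nu^m:=\frac1m\sum_{j=1}^m\delta_{Y_j}.
\]
The bipartite matching problem consists in minimizing $\int\dd^2(x,y)\,\dd\pi$ among the couplings $\pi$ of $\mu^n$ and $\nu^m$. The minimum is $W_2^2(\mu^n,\nu^m)$. In the semi-discrete problem one of the two measures is replaced by $\rho$.

For independent points the cost is by now well understood. Its order $\log(n)/n$ goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The leading constant was predicted by Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} and established in \cite{AST,AG,AGoT}. In the semi-discrete problem on the torus, Goldman, Huesmann and Otto \cite{GHO2} bounded the remainder by $\log\log(n)/n$, and Feng and Mordant \cite{FM} identified the fluctuations. Recently Xu \cite{Xu} obtained the expansion of the mean cost up to $o(1/n)$ for smooth densities on surfaces, both for $m=n$ and in the semi-discrete case.

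Less is known about the optimizers. Ambrosio, Glaudo and Trevisan \cite{AGlT} approximated the semi-discrete optimal map for uniform samples with a mean squared error
\begin{equation}\label{old}
O\Big(\frac{\sqrt{\log(n)\log\log(n)}}{n}\Big).
\end{equation}
Clozeau and Mattesini \cite{CM} obtained the rate \eqref{old} for the bipartite plan, rough densities and correlated points, and asked for the optimal rate. Using the large-scale regularity theory of \cite{GHO1,GH}, the paper \cite{GHO2} improved \eqref{old} to $O(\log\log(n)/n)$ in the semi-discrete problem for independent uniform points on the flat torus. In that setting it also reached $O(1/n)$ when the linearized field is evaluated at the sample point. It left open the bipartite problem, other geometries, and the necessity of the double logarithm. We answer these questions here.

\subsection{Linearization ansatz}\label{ansatz}
We treat the two problems together. We identify densities with measures and let
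\[
\begin{array}{lll}
(\mu,\nu):=(\mu^n,\nu^m),&(a,b):=(1,\frac nm)&\text{in the bipartite case,}\\[2pt]
(\mu,\nu):=(\rho,\nu^n),&(a,b):=(0,1),\ m:=n&\text{in the semi-discrete case.}
\end{array}
\]
With $\pp_t=e^{t\Delta}$ the heat semigroup, let $f^{n,t}$ and $g^{n,t}$ be the mean-zero solutions of
\begin{equation}\label{pde}
-\nabla\cdot\rho\nabla f^{n,t}=\pp_t(\mu-\rho),\qquad-\nabla\cdot\rho\nabla g^{n,t}=\pp_t(\nu-\rho),
\end{equation}
and let $h^{n,t}:=g^{n,t}-f^{n,t}$. The ansatz of \cite{CLPS} is that a point $x$ is sent close to $\exp_x(\nabla h^{n,t}(x))$. As in \cite{CM}, we measure its accuracy by the distance from an optimal plan $\pi$ to
\[
\gamma^{n,t}:=\big(\Id,\exp(\nabla h^{n,t})\big)_\#\pp_t\mu,
\]
computed with $W_2$ for the product metric on $\M\times\M$, and by
\[
\mathcal D^{n,t}(\pi):=\int\dd^2\big(y,\exp_x(\nabla h^{n,t}(x))\big)\,\dd\pi(x,y).
\]
In the semi-discrete case, $\mathcal D^{n,t}(\pi)=\int\dd^2(T^n,\exp(\nabla h^{n,t}))\rho$, where $T^n$ is the optimal map.

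The following heuristic explains our results. The field $\nabla g^{n,1/n}$ is logarithmically correlated down to the interpoint distance $n^{-1/2}$. Matched points are at distance $\sqrt{\log(n)/n}$, so the values of this field at $x$ and at its partner $y$ differ by about $\sqrt{\log\log(n)/n}$. At this precision it matters where the field is evaluated, and the correct relation turns out to be $y-x\approx\nabla g^{n,t}(y)-\nabla f^{n,t}(x)$.

\subsection{Formulation of the main results}
Throughout, $n$ is large and $m/n$ stays in a compact subset of $(0,\infty)$. The $\alpha$-mixing coefficients of a cloud $\{X_i\}_i$ are
\[
\alpha_k:=\sup_{i}\,\sup\big\{\mathrm{cov}(F,G):\ |F|,|G|\le1,\ F\in\LL^\infty(\sigma\{X_j\}_{j\le i}),\ G\in\LL^\infty(\sigma\{X_j\}_{j\ge i+k})\big\}.
\]
We write $\rho\in\HH^\varepsilon$ if $(-\Delta)^\varepsilon\rho\in\LL^2$.

\begin{assumption}[Correlated clouds, rough density]\label{A1}
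$\M$ is a smooth closed connected surface, or $[0,1]^2$ with Neumann boundary conditions. The density satisfies $0<\lambda\le\rho\le\Lambda$ and $\rho\in\HH^\varepsilon$ for some $\varepsilon>0$. All points have law $\rho$, and each cloud satisfies $\alpha_k\le C\exp(-k^\eta/C)$ for some $C,\eta\in(0,\infty)$.
\end{assumption}

This is the setting of \cite{CM} without its summability condition on the $\beta$-mixing coefficients. Nothing is required of the joint law of the two clouds.

\begin{theorem}[Sharp approximation of the transport plan]\label{T1}
Under Assumption \ref{A1} there are $\kappa,C<\infty$ such that, whenever $\log^\kappa(n)\le nt\le n^{1/\kappa}$, in the bipartite case
\begin{equation}\label{main1}
\frac1C\,\frac{\log(nt)}n\le\E\Big[\inf_\pi W_2^2(\pi,\gamma^{n,t})\Big]\le\E\Big[\sup_\pi W_2^2(\pi,\gamma^{n,t})\Big]\le C\,\frac{\log(nt)}n,
\end{equation}
where $\pi$ ranges over the optimal plans. The same two bounds hold for $\E[\mathcal D^{n,t}(\pi)]$ in the semi-discrete case. In particular, for $t=\log^\kappa(n)/n$ both errors are of order $\log\log(n)/n$.

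Moreover, outside an event whose probability is $O(n^{-k})$ for every $k$, both errors are at most $\mathcal C_n\log(nt)/n$, where $\E[\exp(\mathcal C_n^{\eta/(\eta+2)}/C)]\le2$.
\end{theorem}

The next two results cover all regularization times, for independent points.

\begin{assumption}[Independent clouds, smooth density]\label{A2}
$\M$ is a smooth closed connected surface, $\rho$ is smooth and positive, and all points are independent with law $\rho$. We denote by $\pi$ any measurable choice of an optimal plan.
\end{assumption}

\begin{theorem}[Exact error of the ansatz]\label{T2}
Under Assumption \ref{A2}, uniformly in $t\in[\frac1n,1]$,
\begin{equation}\label{main2}
n\,\E[\mathcal D^{n,t}(\pi)]=E_{n,t}+O(E_{n,t}^{2/3}),\qquad E_{n,t}:=\frac{|\M|}{4\pi}\Big(a\log(nt)+b\log\frac{(nt+\log n)^2}{nt}\Big).
\end{equation}
In the bipartite case, also $\E[W_2^2(\pi,\gamma^{n,t})]\ge\frac1{Cn}(\log\log(n)+\log(nt))$ for all $t\in[\frac1n,1]$.
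\end{theorem}

For $m=n$ one has $E_{n,t}=\frac{|\M|}{2\pi}\log(nt+\log n)$. In the semi-discrete case the best time is $t=\log(n)/n$, with $E_{n,t}\sim\frac{|\M|}{4\pi}\log\log n$, and the error is twice as large at $t=1/n$. The bound $n\E[\mathcal D^{n,t}]\le C\log(nt)$ was proved on the torus in \cite[Theorem 1.2]{GHO2} for $t\ge\log^3(n)/n$, and the restriction on $t$ was expected there to be an artefact. Formula \eqref{main2} shows that a restriction of this kind is necessary.

\begin{theorem}[Linearization at the microscopic scale]\label{T3}
Under Assumption \ref{A2}, uniformly in $t\in[\frac1n,1]$,
\begin{multline}\label{main3}
n\,\E\int\dd^2\Big(\exp_x\big(-\nabla f^{n,t}(x)\big),\exp_y\big(-\nabla g^{n,t}(y)\big)\Big)\dd\pi(x,y)\\
=\frac{(a+b)|\M|}{4\pi}\log(nt)+O\big(1+\sqrt{\log(nt)}\big).
\end{multline}
In particular, for $t=1/n$ the mean squared error of this two-sided ansatz is $O(1/n)$.
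\end{theorem}

The order $1/n$ is the squared interpoint distance. In the semi-discrete case it cannot be improved, because $\rho$ is compared with a measure carried by $n$ points. Theorem \ref{T3} extends the first estimate of \cite[Theorem 1.2]{GHO2} to the bipartite problem, curved surfaces and non-constant densities, without using regularity theory for optimal maps. Its proof also gives $n\E[W_2^2(\mu,\nu)]=\frac{(a+b)|\M|}{4\pi}\log n+O(1)$. For $m=n$ this is contained in the finer result of \cite{Xu}, which we do not use.

\subsection{Open problems}
\begin{enumerate}
\item \emph{Rough densities and correlations.} Theorems \ref{T2} and \ref{T3} are proved only under Assumption \ref{A2}. We do not know whether the $O(1/n)$ bound holds under Assumption \ref{A1}.
\item \emph{Stochastic integrability.} For $\eta>2$, \cite{CM} states stretched exponential moments at a slower rate and with no exceptional event. Theorem \ref{T1} gives all polynomial moments at the sharp rate, but its exponential bound excludes an event.
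\item \emph{The constant for plans.} We determine the order of $W_2^2(\pi,\gamma^{n,t})$, but not its leading constant.
\end{enumerate}

\section{Structure of the proof}

\subsubsection*{The rate for correlated points}
The loss in \eqref{old} comes from a stability estimate that contains the product of the smoothing error and the total transport distance. We replace it by Lemma \ref{stab}, which is quadratic. Subtracting a pair of smooth dual potentials from the cost does not change the optimal plans, and what remains is comparable to the squared distance from the graph of the approximating map. In Euclidean space this is the stability argument of Manole, Balakrishnan, Niles-Weed and Wasserman \cite{MBNW}, and reductions in the same spirit are used for the mean cost in \cite{Xu}. We regularize $\rho$ and apply Meyers' estimate as in \cite{CM}, and we compare with a Moser coupling as in \cite{AG}. The error is then the smoothing cost $W_2^2(\mu,\pp_t\mu)+W_2^2(\nu,\pp_t\nu)$. We bound this cost from both sides, using a covariance inequality in Hilbert space in place of $\beta$-mixing.

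\subsubsection*{The microscopic estimate}
Lemma \ref{stab} needs a small Hessian, which fails when $nt$ is of order one. We instead differentiate the left-hand side of \eqref{main3} in $t$, for an \emph{arbitrary} coupling. Up to an integrable error, the derivative is the integral of a difference $U(z')-U(z)$ and so depends on the marginals only. This is a scale-by-scale version of the quasi-orthogonality used in \cite{GHO2}. At $t=1$ the quantity is essentially the transport cost. A two-point computation provides one coupling for which it is bounded at $t=1/n$. Optimality transfers this bound to $\pi$.

\subsubsection*{The exact error}
For Theorem \ref{T2} we expand the square around a time $\log^\kappa(n)/n$. The cross term again depends on the marginals only. It is given by the interaction of a point with itself after a shift of length about $\sqrt{\log(n)/n}$.

\section{Proofs}

\subsection{Notations and preliminary results}
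Constants in $\lesssim$ and $O(\cdot)$ depend only on the data in the assumptions. We write $\tau:=nt$, $\mu_t:=\pp_t\mu$, and so on. The symbol $\Lg$ denotes a quantity $C\log^C(n)$, where $C$ may change from line to line but does not depend on $\kappa$. An event is \emph{overwhelming} if its complement has probability $O(n^{-k})$ for all $k$. In the expectation of a quantity bounded by a power of $n$, we insert or remove the indicator of such an event without comment.

The heat kernel converges exponentially fast as $s\uparrow\infty$, and for $s\le1$ it satisfies
\begin{equation}\label{heat}
|\nabla^jp_s(x,y)|\lesssim_j s^{-1-j/2}e^{-\dd^2(x,y)/(Cs)},\qquad p_s(x,x)\gtrsim s^{-1}.
\end{equation}
By compactness,
\begin{equation}\label{exp}
\dd(\exp_xv,\exp_xv')\lesssim|v-v'|\qquad\text{if }|v'|\le1.
\end{equation}
We use Peyre's inequality \cite{Peyre} for probability densities, where $\|\sigma\|_{\HH^{-1}}:=\|\nabla\Delta^{-1}\sigma\|_{\LL^2}$:
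\begin{equation}\label{peyre}
W_2^2(\omega,\omega')\le4(\inf\omega)^{-1}\|\omega-\omega'\|^2_{\HH^{-1}}.
\end{equation}
On the square, all functions are extended to $\mathbb R^2$ by even reflection and $\exp_xv=x+v$. The proofs of Sections 3.1--3.3 then apply unchanged.

\begin{lemma}[Quadratic stability]\label{stab}
Let $h$ be smooth, with $\|\nabla h\|_\infty+\|\nabla^2h\|_\infty\le\theta$ and $\theta$ small enough. Set
\[
S:=\exp(\nabla h),\quad h^*(y):=\min_x\{h(x)+\tfrac12\dd^2(x,y)\},\quad D(x,y):=\dd^2(x,y)+2h(x)-2h^*(y).
\]
Then $S$ is a diffeomorphism, $S$ and $S^{-1}$ are $(1+C\theta)$-Lipschitz, and
\begin{equation}\label{breg}
D(x,y)=(1+O(\sqrt\theta))\,\dd^2(Sx,y)\qquad\text{for all }x,y.
\end{equation}
Consequently, every optimal plan $\pi$ between two probability measures $\mu,\nu$ satisfies
\begin{equation}\label{stabeq}
\int\dd^2(Sx,y)\,\dd\pi\lesssim W_2^2(S_\#\mu,\nu).
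\end{equation}
\end{lemma}
\begin{proof}
The vector $\dd S_x(v)$ is the final value of the Jacobi field with initial data $(v,\nabla^2h\,v)$ along a geodesic of length at most $\theta$. Its norm is therefore $(1+O(\theta))|v|$. So $S$ is a covering map homotopic to the identity, hence a diffeomorphism, and the Lipschitz bounds follow.

Fix $y$ and a minimizer $x_0$ of $F:=h+\frac12\dd^2(\cdot,y)$. From $F(x_0)\le F(y)$ we get $\dd(x_0,y)\le2\theta$, and then $\nabla F(x_0)=0$ means $Sx_0=y$. On the convex ball $B(y,\sqrt\theta)$ the Hessian of $F$ is $\Id+O(\theta)$, so there $D(x,y)=2(F(x)-F(x_0))=(1+O(\theta))\dd^2(x,x_0)$. Outside this ball,
\[
D(x,y)=\dd^2(x,y)+O(\theta\,\dd(x,y))=(1+O(\sqrt\theta))\dd^2(x,x_0).
\]
Since $\dd(x,x_0)=(1+O(\theta))\dd(Sx,y)$, this proves \eqref{breg}. The difference $D-\dd^2$ is a function of $x$ plus a function of $y$, so $\pi$ also minimizes $\int D$ among couplings. This gives \eqref{stabeq}.
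\end{proof}

\begin{lemma}[Moser coupling]\label{moser}
Let $h,S,\theta$ be as above. Let $\omega_0,\omega_1$ be smooth probability densities with values in $[\frac\lambda2,2\Lambda]$, and assume $\nabla\cdot\varrho\nabla h=\omega_0-\omega_1$ with $\varrho$ smooth. Then
\[
W_2(S_\#\omega_0,\omega_1)\lesssim\big\|(\theta+|\varrho-\omega_0|+|\varrho-\omega_1|)\nabla h\big\|_{\LL^2}.
\]
\end{lemma}
\begin{proof}
Let $\omega_r:=(1-r)\omega_0+r\omega_1$. The flow $\phi_r$ of $\varrho\nabla h/\omega_r$ pushes $\omega_0$ to $\omega_r$. Put $S_r:=\exp(r\nabla h)$ and $z_r:=S_r^{-1}\phi_r(x)$. The vector $(\partial_rS_r)(z)$ is a parallel translate of $\nabla h(z)$, so it differs from $\nabla h(S_rz)$ by at most $\theta|\nabla h(z)|\le2\theta|\nabla h(S_rz)|$. Differentiating $\phi_r(x)=S_r(z_r)$ gives
\[
|\dot z_r|\lesssim\big((\theta+|\varrho/\omega_r-1|)|\nabla h|\big)(\phi_r(x)).
\]
It remains to use $\dd(Sx,\phi_1(x))=\dd(Sz_0,Sz_1)\lesssim\int_0^1|\dot z_r|\dd r$, to square, and to integrate against $\omega_0$.
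\end{proof}

\subsection{Contractivity estimates}
In this section and the next, Assumption \ref{A1} holds, with $\varepsilon\le\frac12$ without loss of generality. We take $\kappa$ large and $\log^\kappa(n)\le\tau\le n^{1/\kappa}$. By the spectral theorem,
\begin{equation}\label{rho}
\|\rho_s-\rho\|_{\LL^2}\lesssim s^\varepsilon\quad(s>0),\qquad\|\rho_s-\rho\|^2_{\HH^{-1}}\lesssim t^{1+2\varepsilon}\le\tfrac1n\quad(s\le t).
\end{equation}
By \eqref{heat}, the kernel of $\nabla^j\Delta^{-1}\pp_s$ is $O((\dd+\sqrt s)^{-j})$ for $j=1,2$. Lemma \ref{conc} then provides an overwhelming event $\A$ on which, for $\sigma\in\{\mu-\rho,\nu-\rho\}$ and all $s\in[\frac1n,1]$,
\begin{equation}\label{good}
\|\pp_s\sigma\|_\infty+\|\nabla^2\Delta^{-1}\pp_s\sigma\|_\infty\le\Lg(ns)^{-1/2},\qquad\|\nabla\Delta^{-1}\pp_s\sigma\|_\infty\le\Lg n^{-1/2}.
\end{equation}
In particular $\frac\lambda2\le\mu_t,\nu_t\le2\Lambda$ on $\A$.

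\begin{proposition}[Smoothing cost]\label{smooth}
On $\A$ we have $W_2^2(\nu,\nu_t)\le\mathcal C_n\log(\tau)/n$, where $\E[\mathcal C_n^p]^{1/p}\lesssim p^{1+2/\eta}$ for all $p\ge1$. Moreover $\E[W_2^2(\nu,\nu_t)]\gtrsim\log(\tau)/n$. The same holds for $\mu^n$.
\end{proposition}
\begin{proof}
For $\frac1n\le s\le\frac t2$, consider
\[
K(x,y):=\big((\pp_s-\pp_t)\delta_x,(\pp_s-\pp_t)\delta_y\big)_{\HH^{-1}}=\int_{2s}^{s+t}p_r(x,y)\,\dd r-\int_{s+t}^{2t}p_r(x,y)\,\dd r.
\]
By \eqref{heat}, $-C\le K\le C\log(t/s)$ and $K(x,x)\ge\frac1C\log(t/s)-C$. The $\HH^{-1}$-valued variables $Z_j:=(\pp_s-\pp_t)(\delta_{Y_j}-\rho)$ are thus centered, with $\|Z_j\|^2\lesssim\log(t/s)$.

\step{Step 1. Upper bound.}
Take $s=1/n$. By \eqref{heat}, $W_2^2(\nu,\nu_s)\lesssim1/n$. By \eqref{peyre} and \eqref{rho}, on $\A$ we have $W_2^2(\nu_s,\nu_t)\lesssim\|\frac1m\sum_jZ_j\|^2+\frac1n$. Now apply Lemma \ref{hilbert}.

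\step{Step 2. Lower bound.}
Take $s=\sqrt\tau/n$, $\zeta:=(-\Delta)^{-1}(\pp_s-\pp_t)(\nu-\rho)$ and
\[
I:=\E\|\nabla\zeta\|_{\LL^2}^2=m^{-2}\sum_{i,j}\E(Z_i,Z_j).
\]
We have $\E(Z_i,Z_j)=\E K(Y_i,Y_j)-\iint K\rho\otimes\rho$, and the last integral is $O(1/n)$ by \eqref{rho}. Hence every term is at least $-C$, and the diagonal terms are at least $\frac1C\log\tau$. By Lemma \ref{hilbert}, also $|\E(Z_i,Z_j)|\lesssim\alpha_{|i-j|}\log\tau$. For any $J$, therefore,
\[
mI\ge\tfrac1C\log\tau-CJ-C\log\tau\sum_{k>J}\alpha_k.
\]
Fixing $J$ large gives $I\gtrsim\log(\tau)/n$.

Since $\E\zeta=0$ and $0\le\pp_s-\pp_t\le\Id-\pp_t$ are commuting operators, $\E\int\zeta\,\dd(\nu-\nu_t)\ge I$. On $\A$ we have $\|\nabla^2\zeta\|_\infty\le1$ and $\nu_t\le2\Lambda$. Taylor's formula along an optimal coupling gives
\[
\int\zeta\,\dd(\nu-\nu_t)\le C\|\nabla\zeta\|_{\LL^2}W_2(\nu,\nu_t)+W_2^2(\nu,\nu_t)\le\tfrac12\|\nabla\zeta\|_{\LL^2}^2+CW_2^2(\nu,\nu_t).
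\]
Taking expectations concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: Approximation of the transport plan}
We work on $\A$. Let $\sigma:=\mu_t-\nu_t$ and $\delta:=\tau^{-1/6}\ge t$. Let $\tilde h$ be the mean-zero solution of $\nabla\cdot\rho_\delta\nabla\tilde h=\sigma$.

\step{Step 1. $\LL^\infty$-estimates.}
We claim that
\begin{equation}\label{hess}
\|\nabla\tilde h\|_\infty+\|\nabla^2\tilde h\|_\infty\le\theta:=\Lg\tau^{-1/4}.
\end{equation}
Write $F:=\Delta\tilde h=\sigma/\rho_\delta-\nabla\log\rho_\delta\cdot\nabla\tilde h$. By \eqref{heat}, $\|\nabla^j\rho_\delta\|_\infty\lesssim\delta^{-j/2}$. The energy estimate gives $\|\tilde h\|_{\LL^2}\lesssim\|\sigma\|_\infty$. From $\tilde h=\pp_s\tilde h-\int_0^s\pp_rF\,\dd r$ we obtain
\[
\|\nabla\tilde h\|_\infty\lesssim s^{-1}\|\sigma\|_\infty+\sqrt s\,\big(\|\sigma\|_\infty+\delta^{-1/2}\|\nabla\tilde h\|_\infty\big).
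\]
Taking for $s$ a small multiple of $\delta$ yields $\|\nabla\tilde h\|_\infty\lesssim\delta^{-1}\|\sigma\|_\infty$, and then $\|F\|_\infty\lesssim\delta^{-3/2}\|\sigma\|_\infty\le\Lg\tau^{-1/4}$.

Next, $\tilde h=-\int_0^\infty\pp_rF\,\dd r$. We bound $\|\nabla^2\pp_rF\|_\infty$ by $Cr^{-1/2}\|\nabla F\|_\infty$ for $r\le n^{-6}$, and by $Cr^{-1}e^{-r/C}\|F\|_\infty$ otherwise. Since $\|\nabla F\|_\infty\lesssim n^2(1+\|\nabla^2\tilde h\|_\infty)$, we get
\[
\|\nabla^2\tilde h\|_\infty\lesssim n^{-1}(1+\|\nabla^2\tilde h\|_\infty)+\log(n)\|F\|_\infty,
\]
which proves \eqref{hess}. For $\kappa$ large, Lemmas \ref{stab} and \ref{moser} thus apply to $\tilde S:=\exp(\nabla\tilde h)$.

\step{Step 2. Regularization error and Moser coupling.}
Theorem \ref{meyers} and \eqref{good} give $\|\nabla\tilde h\|_{\LL^r}\le\Lg n^{-1/2}$ for some $r>2$ independent of $\delta$. Let $r':=2r/(r-2)$. Interpolating \eqref{rho} with the $\LL^\infty$ bound, we find $c>0$ such that
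\[
\|\rho_\delta-\rho\|_{\LL^{r'}}+\|\rho_t-\rho\|_{\LL^{r'}}\lesssim\tau^{-c}.
\]
We apply the energy estimate to $\nabla\cdot\rho\nabla(h^{n,t}-\tilde h)=\nabla\cdot(\rho_\delta-\rho)\nabla\tilde h$, and Lemma \ref{moser} with $\varrho=\rho_\delta$. By H\"older's inequality and \eqref{good}, for $\kappa$ large,
\begin{equation}\label{small}
\|\nabla(h^{n,t}-\tilde h)\|_{\LL^2}+W_2(\tilde S_\#\mu_t,\nu_t)\le\Lg(\tau^{-c}+\tau^{-1/4})n^{-1/2}\le n^{-1/2}.
\end{equation}

\step{Step 3. Conclusion.}
By \eqref{stabeq}, the Lipschitz bound on $\tilde S$ and \eqref{small}, every optimal $\pi$ satisfies
\begin{equation}\label{key}
\int\dd^2(\tilde Sx,y)\,\dd\pi\lesssim Z:=W_2^2(\mu,\mu_t)+W_2^2(\nu,\nu_t)+\tfrac1n.
\end{equation}
In the bipartite case, consider the four plans
\[
\pi,\qquad(\Id,\tilde S)_\#\mu,\qquad(\Id,\tilde S)_\#\mu_t,\qquad\gamma^{n,t}.
\]
Consecutive ones are at squared distance $O(Z)$. This follows from \eqref{key} for the first pair, from the Lipschitz bound for the second, and from \eqref{exp}, \eqref{small} and $\mu_t\le2\Lambda$ for the third. In the semi-discrete case, \eqref{key}, \eqref{exp} and \eqref{small} give $\mathcal D^{n,t}(\pi)\lesssim Z$, and $W_2^2(\rho,\rho_t)\lesssim1/n$ by \eqref{peyre} and \eqref{rho}. Proposition \ref{smooth} now yields the upper bounds, and its moment bound is equivalent to the stated exponential integrability.

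For the lower bounds, comparing first marginals gives $W_2(\pi,\gamma^{n,t})\ge W_2(\mu,\mu_t)$. In the semi-discrete case, \eqref{small} gives on $\A$
\[
\mathcal D^{n,t}(\pi)^{1/2}\ge W_2\big(\nu,\exp(\nabla h^{n,t})_\#\rho\big)\ge W_2(\nu,\nu_t)-Cn^{-1/2}.
\]
We conclude again by Proposition \ref{smooth}.\qed

\subsection{Fluctuation estimates}
From now on Assumption \ref{A2} holds. We embed $\M$ isometrically in a Euclidean space, so that tangent vectors at different points can be subtracted and $\exp_xv=x+v+O(|v|^2)$.

It is convenient to regularize with the semigroup $\QQ_t$ generated by $\mathcal L:=\rho^{-1}\nabla\cdot\rho\nabla$. Let $q_t$ be its symmetric kernel with respect to $\rho$, write $\QQ_t\nu:=\int q_t(\cdot,w)\dd\nu(w)$, and set
\[
u_t:=\QQ_t\nu-1,\quad v_t:=\QQ_t\mu-1,\quad g_t:=\int_t^\infty u_s\,\dd s,\quad f_t:=\int_t^\infty v_s\,\dd s,\quad h_t:=g_t-f_t.
\]
Then $-\mathcal Lg_t=u_t$ and $\nabla g_t=\int k_t(\cdot,w)\dd\nu(w)$, where $k_t:=\int_t^\infty\nabla_1q_s\,\dd s$ has $\rho$-mean zero in $w$. We define
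\[
\Phi_t:=\exp(-\nabla f_t),\quad\Psi_t:=\exp(-\nabla g_t),\quad S_t:=\exp(\nabla h_t),\quad\tilde\mu_t:=(\Phi_t)_\#\mu,\quad\tilde\nu_t:=(\Psi_t)_\#\nu.
\]
Each statement below about $\nu$ has a counterpart for $\mu$, which is trivial when $\mu=\rho$.

The kernel $q_s$ satisfies \eqref{heat}. It also has the classical expansion \cite[Chapter 2]{BGV}
\begin{equation}\label{MP}
q_s(x,y)=s^{-1}e^{-\dd^2(x,y)/(4s)}\,\Xi(s,x,y)+O(s^\infty),\qquad\Xi(0,x,x)=\frac1{4\pi\rho(x)},
\end{equation}
where $\Xi$ is smooth up to $s=0$ and supported near the diagonal, and the remainder bound holds for all derivatives. For $s,t\le1$ it follows that
\begin{gather}
\Theta(s):=\int(q_s(x,x)-1)\rho(\dd x)=\frac{|\M|}{4\pi s}+O(1),\label{trace}\\
|k_t|\lesssim(\dd+\sqrt t)^{-1},\qquad|\nabla k_t|\lesssim(\dd+\sqrt t)^{-2},\qquad|k_t(x,x)|\lesssim\log\tfrac2t,\label{kernel}\\
\int|k_t(x,\cdot)|^2\rho=\int_{2t}^\infty(s-2t)\,\nabla_1\!\cdot\!\nabla_2q_s(x,x)\,\dd s=\frac{\log(1/t)}{4\pi\rho(x)}+O(1).\label{var}
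\end{gather}
By independence,
\begin{equation}\label{cov}
\E\int u_s\,\dd\nu=\frac{\Theta(s)}m,\qquad\E\int u_su_t\,\rho=\frac{\Theta(s+t)}m,\qquad\big\|\E(\nu-\rho)^{\otimes3}\big\|_{\mathrm{TV}}\le\frac8{m^2}.
\end{equation}
By Lemma \ref{conc}, we may redefine $\A$ as an overwhelming event on which, for all $t\in[\frac1n,1]$,
\begin{equation}\label{good2}
\|\nabla g_t\|_\infty\le\Lg n^{-1/2},\qquad\|u_t\|_\infty+\|\nabla^2g_t\|_\infty\le\theta_t:=\Lg\tau^{-1/2},
\end{equation}
and likewise for $f_t$ and $v_t$.

\begin{lemma}[Change of regularization]\label{change}
For $t\in[\frac1n,1]$ and $\omega\in\{\mu,\nu,\pp_t\mu\}$, we have $\E\int|\nabla(g^{n,t}-g_t)|^2\dd\omega\lesssim1/n$.
\end{lemma}
\begin{proof}
The field in question is $\int\hat k(\cdot,w)\dd(\nu-\rho)(w)$, where
\[
\hat k(x,w):=\int_\M k_0(x,z)\big(p_t(z,w)-\rho(z)q_t(z,w)\big)\dd z.
\]
Both densities in $z$ have mass one and Gaussian decay around $w$. So \eqref{kernel}, whose first two bounds hold for $t=0$, gives $|\hat k|\lesssim\sqrt t\,(\dd+\sqrt t)^{-2}$. Hence $\|\hat k(x,\cdot)\|_{\LL^2}\lesssim1$ and $|\hat k|\lesssim\sqrt n$. The second moment of the field at any $x$ is therefore $O(1/n)$, also conditionally on the position of one sample point.
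\end{proof}

We next control the fields around a given point. Let $R_s(y,w):=1+\dd(y,w)/\sqrt s$ and $\bar q_s:=s^{-1}R_s^{-5}$. For $t\in[\frac1n,1]$ define
\[
A(y)=A_t(y):=1+\sup_{w\in\M}R_t(y,w)^{-1/12}\Big(\sqrt n\,|\nabla g_t(w)-\nabla g_t(y)|+\sqrt\tau\,|u_{t/2}(w)|\Big).
\]
The triangle inequality gives
\begin{equation}\label{Acomp}
A(w)\lesssim A(y)R_t(y,w)^{1/12}.
\end{equation}

\begin{lemma}[Moments of $A$]\label{env}
For every $p<\infty$, $\E[A(y)^p]$ is bounded uniformly in $n$, $t$ and $y$, also conditionally on the positions of two sample points.
\end{lemma}
\begin{proof}
Let $Z(w)$ be either $\sqrt n(\nabla g_t(w)-\nabla g_t(y))$ or $\sqrt\tau u_{t/2}(w)$. By \eqref{kernel},
\[
\|k_t(w,\cdot)-k_t(y,\cdot)\|^2_{\LL^2}\lesssim\log(2R_t(y,w)).
\]
Rosenthal's inequality and $\tau\ge1$ then give $\|Z(w)\|_{\LL^p(\mathbb P)}\lesssim\log(2R_t(y,w))$ and $\|\sqrt t\,\nabla Z(w)\|_{\LL^p(\mathbb P)}\lesssim1$. Take $p>24$ and cover $B(y,2^j\sqrt t)$ by $O(4^j)$ balls of radius $\sqrt t$. By Morrey's inequality on each of them, the supremum of $|Z|$ over $B(y,2^j\sqrt t)$ has $\LL^p(\mathbb P)$ norm $O(4^{j/p}(1+j))$. This is summable against $2^{-j/12}$. Finally, moving one sample point changes $A$ by $O(1)$.
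\end{proof}

The displacement $\nabla g_t$ may be much longer than $\sqrt t$. The next lemma shows that the heat kernel essentially sees only its increments.

\begin{lemma}[Displaced heat kernel]\label{taylor}
Let $t\in[\frac1n,1]$, $s\in[\frac t2,1]$ and $\epsilon:=(ns)^{-1/2}(s/t)^{1/24}$. For $r\in[0,1]$ put $y_r:=\exp_y(-r\nabla g_t(y))$, and define $w_r$ likewise. On $\A$, for $j\le3$,
\begin{gather}
|\nabla g_t(y)|\lesssim\epsilon A(y),\qquad R_s(y,w)\lesssim A(y)^2R_s(y_r,w_r),\label{Rcomp}\\
|\partial_r^jq_s(y_r,w_r)|+\sqrt s\,|\partial_r^j\nabla_1q_s(y_r,w_r)|\lesssim\epsilon^jA(y)^{13}s^{-1}R_s(y,w)^{-4}.\label{tay}
\end{gather}
\end{lemma}
\begin{proof}
Consider first any geodesics $y_r,w_r$ with small initial velocities $V,W$. Put $N_0:=|V|+|W|$ and $N:=N_0+|V-W|/\sqrt s$. Smoothness of the exponential map gives
\begin{equation}\label{geo}
\dd(y,w)\lesssim\dd(y_r,w_r)+|V-W|.
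\end{equation}
In a chart it also gives, for $j\ge1$, $|\partial^j_ry_r|\lesssim N^j$ and
\[
|\partial_r^j(w_r-y_r)|\lesssim N_0^{j-1}|V-W|+N_0^j\,\dd(y,w)\lesssim\sqrt s\,N^jR_s(y_r,w_r).
\]
By \eqref{MP}, near the diagonal $s\,q_s(y,w)$ is a function of $y$ and $(w-y)/\sqrt s$ whose derivatives all decay rapidly in the second variable, uniformly in $s$. Away from the diagonal it is $O(s^\infty)$. The same is true of $s^{3/2}\nabla_1q_s$. By the chain rule,
\begin{equation}\label{Q}
|\partial_r^jq_s(y_r,w_r)|+\sqrt s\,|\partial_r^j\nabla_1q_s(y_r,w_r)|\lesssim N^j\bar q_s(y_r,w_r).
\end{equation}

Now let $V=-\nabla g_t(y)$ and $W=-\nabla g_t(w)$. Since $\nabla g_t$ vanishes somewhere, $|V|\lesssim n^{-1/2}t^{-1/24}A(y)\le\epsilon A(y)$. Since $R_t\lesssim(s/t)^{1/2}R_s$, we get $N\lesssim\epsilon A(y)R_s(y,w)^{1/12}$. As $\epsilon\lesssim1$, \eqref{geo} yields
\[
R_s(y,w)\lesssim R_s(y_r,w_r)+A(y)R_s(y,w)^{1/12},
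\]
which implies \eqref{Rcomp}. Inserting these bounds in \eqref{Q} gives \eqref{tay}.
\end{proof}

\begin{proposition}[Fluctuations of the displaced cloud]\label{two}
For $t\in[\frac1n,1]$ and $s\in[\frac t2,1]$,
\begin{equation}\label{twoeq}
\E\|\QQ_{s/2}\tilde\nu_t-1\|^2_{\LL^2(\rho)}\lesssim\frac{t^2}{ns^3}+(ns)^{-3/2}\Big(\frac st\Big)^{1/4}.
\end{equation}
Consequently $\E[W_2^2(\tilde\nu_{1/n},\rho)]\lesssim1/n$.
\end{proposition}
\begin{proof}
Call an error \emph{admissible} if it is bounded by a multiple of the last term in \eqref{twoeq}. The left-hand side equals $\E\iint q_s(y_1,w_1)\dd\nu(y)\dd\nu(w)-1$. We expand $q_s(y_r,w_r)$ to second order at $r=0$. By \eqref{tay} and Lemma \ref{env}, the remainder contributes $O(\epsilon^3)$, which is admissible.

The term of order zero gives $\Theta(s)/m$. The term of order one is $-2\E\int\nabla u_s\cdot\nabla g_t\,\dd\nu$. By \eqref{cov}, replacing $\dd\nu$ by $\rho$ costs $O(n^{-2}s^{-3/2}t^{-1/2})$, which is admissible. After this replacement the term equals $-2\Theta(s+t)/m$.

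The term of order two is $\E\iint B_{y,w}(\nabla g_t)\dd\nu\dd\nu$. Here $B_{y,w}$ is a quadratic form in the values of the field at $y$ and $w$, and $|B_{y,w}|\lesssim N^2\bar q_s(y,w)$ by \eqref{Q}. The diagonal pairs $(Y_j,Y_j)$ contribute $O(\epsilon^2/(ns))$. For the other pairs we condition on $Y_1=y$ and $Y_2=w$, and split
\[
\nabla g_t=V'+V'',\qquad V'':=\tfrac1m\big(k_t(\cdot,y)+k_t(\cdot,w)\big).
\]
The field $V'$ is centered, so there is no cross term. By \eqref{kernel},
\[
\iint|B_{y,w}(V'')|\,\rho\otimes\rho\lesssim\frac1{n^2s}\iint\bar q_s\big((\dd+\sqrt t)^{-2}+\log^2\tfrac2t\big)\lesssim(ns)^{-2}\Big(\frac st\Big)^{1/4}.
\]
The covariance of $V'$ is $1-\frac2m$ times the unconditioned covariance of $\nabla g_t$. Up to admissible errors we are thus left with $(1+O(\frac1m))\,\E\iint B_{y,w}(\nabla g_t)\rho\otimes\rho$. The parts of $B$ with two derivatives in the same variable integrate to zero, because $\int q_s(y,\cdot)\rho=1$. After two integrations by parts, the mixed part gives $\E\int u_t\,\QQ_su_t\,\rho=\Theta(s+2t)/m$.

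If $\lambda_k$ denote the eigenvalues of $-\mathcal L$, the three main terms add up to
\[
\frac1m\sum_ke^{-s\lambda_k}(1-e^{-t\lambda_k})^2\lesssim\frac{t^2}{ns^3}.
\]
This proves \eqref{twoeq}.

For $t=1/n$ the bound is $O((ns)^{-5/4})$, and for $s\ge1$ the left-hand side decays exponentially. By \eqref{heat}, \eqref{peyre} and the spectral theorem,
\[
\E[W_2^2(\tilde\nu_{1/n},\rho)]\lesssim\frac1n+\int_{1/n}^\infty\E\|\QQ_{s/2}\tilde\nu_{1/n}-1\|^2_{\LL^2(\rho)}\dd s\lesssim\frac1n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3}: Linearization at the microscopic scale}
Let $c_*:=(a+b)|\M|/(4\pi)$. For any random coupling $\varpi$ of $\mu$ and $\nu$, set
\[
e_\varpi(t):=n\,\E\Big[\mathbf 1_\A\int\dd^2(\Phi_tx,\Psi_ty)\,\dd\varpi\Big].
\]
We prove that for the optimal plan
\begin{equation}\label{efinal}
e_\pi(t)=c_*\log\tau+O(1)\qquad\text{for all }t\in[\tfrac1n,1].
\end{equation}
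By Lemma \ref{change}, \eqref{exp} and the triangle inequality in $\LL^2$, this implies \eqref{main3}. The main point, proved in Steps 1--3, is that for every $\varpi$ and almost every $t\in[\frac1n,1]$,
\begin{equation}\label{ode}
|t\,e_\varpi'(t)-c_*|\lesssim\tau^{-1/4}(1+e_\varpi(t))^{3/4}+t.
\end{equation}

\step{Step 1. Reduction to the marginals.}
We work on $\A$ and define
\[
U(z):=\int q_{t/2}(z,\Psi_tw)\,u_{t/2}(w)\,\rho(\dd w).
\]
Without $\Psi_t$, this integral would be $u_t(z)$. Hence \eqref{tay} with $j=1$ and $s=t/2$ gives
\[
|\nabla U(\Psi_ty)-\nabla u_t(y)|\lesssim t^{-1/2}\tau^{-1}A(y)^{14}.
\]
Moreover $\partial_t\Psi_t(y)=\nabla u_t(y)+O(|\nabla g_t(y)||\nabla u_t(y)|)$ and $|\nabla u_t(y)|\lesssim(t\tau)^{-1/2}A(y)$. Therefore
\begin{equation}\label{U1}
|\partial_t\Psi_t(y)-\nabla U(\Psi_ty)|\lesssim t^{-1/2}\tau^{-1}A(y)^{14}.
\end{equation}
The map $\Psi_t$ need not be injective, but it is onto, being homotopic to the identity. If $z=\Psi_tw$, then \eqref{heat} and \eqref{Rcomp} give $|\nabla^jU(z)|\lesssim t^{-j/2}\tau^{-1/2}A(w)^{11}$ for $j\le2$. By \eqref{Acomp} and \eqref{Rcomp}, for all $y$ and $z$,
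\begin{equation}\label{U2}
|\nabla^jU(z)|\lesssim t^{-j/2}\tau^{-1/2}A(y)^{14}R_t(\Psi_ty,z).
\end{equation}

Let $z:=\Phi_tx$ and $z':=\Psi_ty$. Let $\xi$ be the final velocity of a minimizing geodesic from $z$ to $z'$, parametrized on $[0,1]$. We use \eqref{U2} with $j=2$ if $|\xi|\le\sqrt t$, and with $j=0,1$ otherwise, to get
\[
|U(z')-U(z)-\xi\cdot\nabla U(z')|\lesssim\tau^{-1/2}A(y)^{14}(|\xi|/\sqrt t)^{3/2}.
\]
Together with \eqref{U1}, this yields
\[
\tau\,\big|\xi\cdot\partial_t\Psi_t(y)-(U(z')-U(z))\big|\lesssim\tau^{-1/4}A(y)^{14}(1+n|\xi|^2)^{3/4}.
\]
The function $t\mapsto\dd^2(\Phi_tx,\Psi_ty)$ is Lipschitz. By the first variation formula, its derivative is almost everywhere $2\xi\cdot\partial_t\Psi_t(y)$ plus the symmetric term involving $\Phi_t$. Let $\hat U$ be the analogue of $U$ built from $\mu$. Integrating against $\varpi$, and using H\"older's inequality and Lemma \ref{env}, we obtain
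\begin{equation}\label{red}
t\,e_\varpi'(t)=2\tau\,\E\int(U-\hat U)\,\dd(\tilde\nu_t-\tilde\mu_t)+O\big(\tau^{-1/4}(1+e_\varpi(t))^{3/4}\big).
\end{equation}

\step{Step 2. Interaction of a cloud with itself.}
We have
\[
\int U\dd\tilde\nu_t=\iint q_{t/2}(y_1,w_1)u_{t/2}(w)\rho(\dd w)\nu(\dd y).
\]
Expand $q_{t/2}(y_r,w_r)$ to first order at $r=0$. By \eqref{tay} and Lemma \ref{env}, the remainder has expectation $O(\tau^{-3/2})$. The term of order zero has expectation $\Theta(t)/m$. The term of order one is
\[
-\iint\big(\nabla_1q_{t/2}\cdot\nabla g_t(y)+\nabla_2q_{t/2}\cdot\nabla g_t(w)\big)u_{t/2}(w)\,\rho(\dd w)\nu(\dd y).
\]
Replacing $\nu(\dd y)$ by $\rho(\dd y)$ changes it by a trilinear form in $\nu-\rho$ with kernel $O(t^{-2})$. By \eqref{cov}, this changes its expectation by $O(\tau^{-2})$. After the replacement, the part with $\nabla_2$ vanishes, and the part with $\nabla_1$ equals $-\int u_{3t/2}u_{t/2}\,\rho$. By \eqref{cov} and \eqref{trace},
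\begin{equation}\label{self}
2\tau\,\E\int U\dd\tilde\nu_t=\frac{2\tau}m\big(\Theta(t)-\Theta(2t)\big)+O(\tau^{-1/2})=\frac{b|\M|}{4\pi}+O(t+\tau^{-1/2}).
\end{equation}

\step{Step 3. Interaction of the two clouds.}
Write $U=\QQ_{t/4}U_1$, where $U_1$ is defined like $U$ with the kernel $q_{t/4}$. Then $\int U_1\rho=0$. By independence and \eqref{twoeq} applied to $\mu$ with $s=t/2$,
\[
\Big|\E\int U\dd\tilde\mu_t\Big|=\Big|\int\E[U_1]\,\E[\QQ_{t/4}\tilde\mu_t-1]\,\rho\Big|\lesssim\tau^{-1/2}\|\E U_1\|_{\LL^2}.
\]
Let $\Psi'_t$ be computed with $Y_1$ replaced by an independent copy. By exchangeability, and since $q_{t/2}(w,Y_1)-1$ is centered,
\[
\E U_1(z)=\int\E\Big[(q_{t/2}(w,Y_1)-1)\big(q_{t/4}(z,\Psi_tw)-q_{t/4}(z,\Psi'_tw)\big)\Big]\rho(\dd w).
\]
On an overwhelming event, $\dd(\Psi_tw,\Psi_t'w)\lesssim\sqrt t/\tau$ by \eqref{kernel}. The difference of kernels is then $O(\tau^{-1}\bar q_t(z,\Psi'_tw))$. This bound is independent of $Y_1$, and $\E|q_{t/2}(w,Y_1)-1|\le2$. Using $\int\bar q_t(x,z)\bar q_t(z,x')\dd z\lesssim\bar q_t(x,x')$ and then \eqref{Rcomp}, we get
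\[
\|\E U_1\|^2_{\LL^2}\lesssim\tau^{-2}\Big(1+\E\iint\bar q_t(\Psi_tw,\Psi_tw')\Big)\lesssim\tau^{-2}\sup_w\E[A(w)^{10}]\lesssim\tau^{-2}.
\]
Hence $\tau|\E\int U\dd\tilde\mu_t|\lesssim\tau^{-1/2}$. Inserting this, \eqref{self} and their counterparts for $\hat U$ in \eqref{red} proves \eqref{ode}.

\step{Step 4. The endpoint $t=1$.}
Fix $t_*:=\log^\kappa(n)/n$, with $\kappa$ so large that $\Lg\theta_{t_*}\le1$ for the finitely many $\Lg$ used below. For $t\ge t_*$, Lemma \ref{stab} applies on $\A$ to $\Psi_t$ and $S_t$, and \eqref{good2} gives $\dd(\Psi_tS_tx,\Phi_tx)\le\Lg\theta_tn^{-1/2}$. Hence
\begin{equation}\label{onetwo}
\dd(\Phi_tx,\Psi_ty)=(1+O(\theta_t))\,\dd(S_tx,y)+O(\Lg\theta_tn^{-1/2})\qquad(t\ge t_*).
\end{equation}
For $t=1$, the function $D$ of Lemma \ref{stab} satisfies
\[
\int D\,\dd\varpi=\int\dd^2\,\dd\varpi-2\int h_1\,\dd(\nu-\mu)+O(\|\nabla h_1\|_\infty^2).
\]
The last two terms are $O(1/n)$ in $\LL^1(\mathbb P)$. By \eqref{breg} and \eqref{onetwo},
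\begin{equation}\label{end}
e_\varpi(1)=(1+O(n^{-1/5}))\,n\,\E\int\dd^2(x,y)\,\dd\varpi+O(1).
\end{equation}

\step{Step 5. Conclusion.}
Let $\chi_\varpi(t):=e_\varpi(t)-c_*\log\tau$. By \eqref{ode},
\[
|\chi_\varpi'|\lesssim(t^{-1}\tau^{-1/8}+1)(1+|\chi_\varpi|),
\]
and the prefactor has bounded integral over $[\frac1n,1]$. So the oscillation of $\mathrm{sign}(\chi_\varpi)\log(1+|\chi_\varpi|)$ on this interval is bounded, uniformly in $n$ and $\varpi$.

Let $\varpi_0$ minimize $\int\dd^2(\Phi_{1/n}x,\Psi_{1/n}y)\dd\varpi$. The minimum is $W_2^2(\tilde\mu_{1/n},\tilde\nu_{1/n})$, so $\chi_{\varpi_0}(\frac1n)\le C$ by Proposition \ref{two}. Hence $\chi_{\varpi_0}(1)\le C$. The cost of $\pi$ does not exceed that of $\varpi_0$, so \eqref{end} gives $\chi_\pi(1)\le C$. On the other hand, $\chi_\pi(\frac1n)=e_\pi(\frac1n)\ge0$. Therefore $\chi_\pi$ is bounded on $[\frac1n,1]$, which is \eqref{efinal}.\qed

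\subsection{Proof of Theorem \ref{T2}: Exact error of the ansatz}
Note that $E_{n,t}\gtrsim\log\log n+\log\tau$. By Lemma \ref{change} and \eqref{exp}, it suffices for \eqref{main2} to prove that
\begin{equation}\label{goal}
F(t):=n\,\E\int\dd^2(S_tx,y)\,\dd\pi=E_{n,t}+O((\log\log n)^{2/3}).
\end{equation}
For $t\ge t_*$ this follows, with error $O(1)$, from \eqref{efinal} and \eqref{onetwo}. Let now $t<t_*$. We work on $\A$ and write $S:=S_{t_*}$, $\theta:=\theta_{t_*}$, $c:=|\M|/(4\pi)$ and
\[
H:=h_t-h_{t_*}=\int\Gamma(\cdot,w)\,\dd(\nu-\mu)(w),\qquad\Gamma:=\int_t^{t_*}(q_s-1)\,\dd s.
\]

\step{Step 1. Expansion of the square.}
Let $\xi=\xi(x,y)$ be a shortest vector with $\exp_x\xi=S^{-1}y$. By \eqref{good2}, the point $S(\exp_x\nabla H(x))$ is within $\Lg\theta n^{-1/2}$ of $S_tx$. Moreover,
\[
\dd(\exp_x\xi,\exp_x\nabla H(x))=(1+O(\Lg n^{-1/4}))|\xi-\nabla H(x)|.
\]
To see this, use normal coordinates if $|\xi|\le n^{-1/4}$, and compare both sides with $|\xi|$ otherwise. Hence
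\begin{equation}\label{square}
F(t)=n\,\E\int\big(|\xi|^2+|\nabla H(x)|^2-2\xi\cdot\nabla H(x)\big)\dd\pi+O(1).
\end{equation}
By the case $t=t_*$,
\begin{equation}\label{sq1}
n\,\E\int|\xi|^2\dd\pi=c(a+b)\log(nt_*)+O(1)=O(\log\log n).
\end{equation}
By \eqref{cov} and \eqref{trace},
\[
n\,\E\int|\nabla H|^2\rho=(a+b)\Big(\int_{2t}^{t+t_*}\Theta-\int_{t+t_*}^{2t_*}\Theta\Big)=c(a+b)\log\frac{t_*}t+O(1).
\]
Resampling one point changes $\nabla H$ by $O(n^{-1/2})$ uniformly. Therefore
\begin{equation}\label{sq2}
n\,\E\int|\nabla H|^2\dd\mu=c(a+b)\log\frac{t_*}t+O(\sqrt{\log\log n}).
\end{equation}
Let $\bar A$ be the sum of $A_t$, $A_{t_*}$ and their counterparts for $\mu$. Integrating $\nabla H$ along the geodesic from $x$ to $S^{-1}y$ gives
\[
|H(S^{-1}y)-H(x)-\xi\cdot\nabla H(x)|\lesssim n^{-1}\bar A(x)(1+\sqrt n|\xi|)^{13/12}+\Lg n^{-1/2}|\xi|^2.
\]
By H\"older's inequality, Lemma \ref{env} and \eqref{sq1},
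\begin{equation}\label{sq3}
n\,\E\int\xi\cdot\nabla H(x)\,\dd\pi=n\,\E[H(S^{-1}Y_1)]-n\,\E\int H\dd\mu+O((\log\log n)^{2/3}).
\end{equation}
Here $-n\,\E\int H\dd\mu=a\int_t^{t_*}\Theta=ca\log(t_*/t)+O(1)$.

\step{Step 2. The shifted self-interaction.}
We show that
\begin{equation}\label{sq4}
n\,\E[H(S^{-1}Y_1)]=cb\log\frac{nt_*}{\tau+\log n}+O(1).
\end{equation}
Let primes denote objects computed with $Y_1$ replaced by an independent copy $Y_1'$. Then
\[
H(S^{-1}Y_1)=H'(S^{-1}Y_1)-\tfrac1m\Gamma(S^{-1}Y_1,Y_1')+\tfrac1m\Gamma(S^{-1}Y_1,Y_1).
\]
The middle term is centered with respect to $Y_1'$.

For the first term, $\dd(S^{-1},S'^{-1})\lesssim n^{-1}t_*^{-1/2}\le\theta n^{-1/2}$, and $H'$ is $\Lg n^{-1/2}$-Lipschitz. So we may replace $S$ by $S'$ at a cost $O(1/n)$. By independence, the expectation then becomes $\E\int H\,\dd(S^{-1}_\#\rho)$. Lemma \ref{moser} with $\varrho=\omega_1=\rho$ and $\omega_0=\rho(1+v_{t_*}-u_{t_*})$ gives $W_2(\omega_0,S^{-1}_\#\rho)\le\Lg\theta n^{-1/2}$. Up to $O(1/n)$, the first term therefore contributes
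\[
\E\int H\omega_0=-\frac{a+b}n\int_t^{t_*}\Theta(s+t_*)\,\dd s=O(1/n).
\]

For the last term, \eqref{MP} gives
\[
\Gamma(x,w)=\frac1{4\pi\rho(w)}\log\frac{t_*}{t+\dd^2(x,w)}+O(1)\qquad\text{if }\dd(x,w)\le\sqrt{t_*}.
\]
With $Z(y):=\sqrt n\,\nabla h'_{t_*}(y)$, we have $\sqrt n\,\dd(S^{-1}Y_1,Y_1)=(1+O(\theta))|Z(Y_1)|+O(1)$, and this is at most $\sqrt{nt_*}$ on $\A$. Since $\E[1/\rho(Y_1)]=|\M|$, \eqref{sq4} follows once we know that, uniformly in $y$,
\begin{equation}\label{BE}
\E\log(\tau+|Z(y)|^2)=\log(\tau+\log n)+O(1).
\end{equation}
The vector $Z(y)$ is a sum of independent, centered, uniformly bounded terms, and $\E|Z(y)|^2$ is of order $\log n$ by \eqref{var}. The upper bound in \eqref{BE} is thus Jensen's inequality. For the lower bound, apply the Berry--Esseen theorem to the coordinate of largest variance. It gives $\mathbb P(|Z(y)|\le r)\lesssim r/\sqrt{\log n}$ for $r\ge1$. Hence $\E\log_+\frac{\log n}{1+|Z(y)|^2}\lesssim1$, which suffices because $\tau\ge1$.

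Combining \eqref{square}--\eqref{sq4}, we find that, up to $O((\log\log n)^{2/3})$,
\[
F(t)=c\Big((a+b)\log(nt_*)+(b-a)\log\frac{t_*}t-2b\log\frac{nt_*}{\tau+\log n}\Big)=E_{n,t}.
\]
This is \eqref{goal}.

\step{Step 3. Lower bound for the plan.}
Let $t\in[\frac1n,1]$, and let $((x,y),(x',y'))$ be distributed according to an optimal coupling of $\pi$ and $\gamma^{n,t}$. Then
\[
\dd(y,S_tx)\le\dd(y,y')+\dd(y',S_tx')+\dd(S_tx',S_tx).
\]
By Lemma \ref{change} with $\omega=\pp_t\mu$, the second term has mean square $O(1/n)$. Let $\bar A$ now be the sum of $A_t$ and its counterpart for $\mu$. On $\A$, the third term is at most a constant times
\[
\dd(x,x')+n^{-1/2}\bar A(x)(1+\sqrt n\,\dd(x,x'))^{1/12}\lesssim\dd(x,x')+n^{-1/2}\bar A(x)^2.
\]
By Lemma \ref{env}, $F(t)\lesssim n\,\E[W_2^2(\pi,\gamma^{n,t})]+1$, and \eqref{goal} concludes the proof.\qed

\appendix
\section{Probabilistic and PDE tools}
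In the two lemmas below, $\{X_i\}_{i\le n}$ is a cloud satisfying Assumption \ref{A1}.

\begin{lemma}\label{conc}
For every bounded measurable $u$, with probability at least $1-e^{-\log^2n}$,
\[
\Big|\int u\,\dd(\mu^n-\rho)\Big|\le\Lg\big(n^{-1/2}\|u\|_{\LL^2}+n^{-1}\|u\|_\infty\big).
\]
\end{lemma}
\begin{proof}
We may assume $\int u\rho=0$. Let $p:=2\lceil\log^2n\rceil$ and $J:=\lceil\log^{4/\eta}n\rceil$, and split the indices into residue classes modulo $J$. Within one class, expand $\E(\sum_iu(X_i))^p$. Factoring out one variable at a time shows that each of the at most $n^p$ terms differs from its value for independent points by at most $p\alpha_J\|u\|_\infty^p$. For large $n$ we have $n^pp\alpha_J\le1$. Rosenthal's inequality for independent variables now gives
\[
\Big\|\sum_{i\le n}u(X_i)\Big\|_{\LL^p(\mathbb P)}\lesssim Jp\,(\sqrt n\|u\|_{\LL^2}+\|u\|_\infty),
\]
and Markov's inequality concludes.
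\end{proof}
The kernels in \eqref{good} and \eqref{good2} are $n^C$-Lipschitz in the space and time parameters. Those uniform bounds therefore follow from Lemma \ref{conc} by a union bound over a net of polynomial size.

The covariance bound in the next lemma is due to Dehling and Philipp \cite{DP}.

\begin{lemma}\label{hilbert}
Let $Z_i$ be a centered function of $X_i$ with values in a separable Hilbert space and with $\|Z_i\|\le B$. Then $|\E(Z_i,Z_j)|\lesssim\alpha_{|i-j|}B^2$, where $\alpha_0:=1$. Moreover, for $p\ge2$,
\[
\E\Big[\big\|\textstyle\sum_{i\le n}Z_i\big\|^p\Big]^{1/p}\lesssim p^{1/2+1/\eta}\sqrt n\,B.
\]
\end{lemma}
\begin{proof}
Let $\mathcal F_i:=\sigma\{X_j\}_{j\le i}$, which is trivial for $i\le0$. The covariance is a bilinear form of norm at most $\alpha_k$ on $\LL^\infty(\mathcal F_{i-k})\times\LL^\infty(\sigma(X_i))$. By Grothendieck's inequality, $|\E(W,Z_i)|\lesssim\alpha_kB^2$ for every $\mathcal F_{i-k}$-measurable vector $W$ with $\|W\|\le B$. This proves the first claim. Taking $W=\E[Z_i|\mathcal F_{i-k}]$ and interpolating with the $\LL^\infty$ bound gives $\|\E[Z_i|\mathcal F_{i-k}]\|_{\LL^p}\lesssim\alpha_k^{1/p}B$.

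Write $Z_i=\sum_{k\ge0}d_{i,k}$ with $d_{i,k}:=\E[Z_i|\mathcal F_{i-k}]-\E[Z_i|\mathcal F_{i-k-1}]$. For fixed $k$ these are martingale differences in $i$. The martingale inequality in Hilbert space \cite{Pinelis} gives $\|\sum_id_{i,k}\|_{\LL^p}^2\lesssim p\sum_i\|d_{i,k}\|^2_{\LL^p}$. We conclude with $\sum_k\alpha_k^{1/p}\lesssim p^{1/\eta}$.
\end{proof}

\begin{theorem}[Meyers \cite{Meyers}]\label{meyers}
There are $r>2$ and $C$, depending only on $\M$, $\lambda$ and $\Lambda$, with the following property. If $\lambda\le\varrho\le\Lambda$, $G\in\LL^r$, and $h\in W^{1,2}$ is a weak solution of $\nabla\cdot\varrho\nabla h=\nabla\cdot G$, with the natural boundary condition on the square, then $\|\nabla h\|_{\LL^r}\le C\|G\|_{\LL^r}$.
\end{theorem}

\end{document}
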